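\documentclass{article}
\usepackage[a4paper, total={6.5in, 10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\csp}{\mathrm{CSP}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fork}{\mathrm{Fork}}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\sC}{\mathbb{C}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Quasi Edge Operations Imply Tractability\\
(For first-order reducts of homogeneous Ramsey structures)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two general algorithms prepared the ground for the finite-domain CSP dichotomy: local consistency and the few subpowers algorithm. The second has reached the infinite templates of the Bodirsky--Pinsker conjecture only through reductions to finite ones. In this setting, every known proof of tractability from height~1 identities weaker than quasi near-unanimity needs strong restrictions on the underlying structure.

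We lift the few subpowers algorithm to infinite domains. If a finite-signature first-order reduct of a finite-signature homogeneous Ramsey structure has a quasi edge polymorphism, then its CSP is in P. Nothing is assumed about arities, the kind of amalgamation, algebraicity or definable orders. For reducts of arbitrary finitely bounded homogeneous structures, the same identities put the CSP into $\mathrm{NP}\cap\mathrm{coNP}$. We also show that these identities hold exactly when the core of the template has only $2^{\mathrm{poly}(n)}$ primitive-positive definable relations of arity $n$.
\end{abstract}

\section{Introduction}
\label{sect:intro}

For a relational structure $\sB$ with a finite signature, $\csp(\sB)$ is the problem of deciding whether a given conjunction of atomic formulas is satisfiable in $\sB$. For finite $\sB$, Bulatov~\cite{Bulatov17} and Zhuk~\cite{Zhuk20} proved that this problem is in P or NP-complete, as Feder and Vardi~\cite{FV98} had conjectured. The border is described by identities satisfied by the polymorphisms of $\sB$.

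Their work followed a long search for weaker and weaker identities that guarantee a polynomial-time algorithm. Two results of that search stand out. Barto and Kozik~\cite{BK14} determined the reach of local consistency. Idziak, Markovi\'c, McKenzie, Valeriote and Willard~\cite{IMMVW10}, building on~\cite{BD06,BIMMVW10}, showed that a generalisation of Gaussian elimination works for all templates with an \emph{edge} polymorphism. This is known as the \emph{few subpowers algorithm}.

Many problems, for instance in temporal and spatial reasoning, need an infinite template. The dichotomy is expected to extend to a large class of them. We give the tractability half of the Bodirsky--Pinsker conjecture in the form due to Barto and Pinsker~\cite{BartoP20}.

\begin{conjecture}
\label{conj:BP}
Let $\sB$ be a finite-signature first-order reduct of a finitely bounded homogeneous structure. If the model-complete core of $\sB$ has polymorphisms $s,\alpha,\beta$ satisfying
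\[\alpha s(x,y,x,z,y,z)\approx\beta s(y,x,z,x,z,y),\]
then $\csp(\sB)$ is in P.
\end{conjecture}

The corresponding search for identities has made much less progress here. Bodirsky and Dalmau~\cite{BodD13} showed that a quasi near-unanimity polymorphism implies bounded width. Wrona~\cite{Wrona24} pointed out that no other system of identities was known to imply tractability. He proved that chains of quasi directed J\'onsson operations imply bounded width for first-order expansions of finitely bounded homogeneous symmetric binary cores with free amalgamation. Nagy, Pinsker and Wrona~\cite{NPW25} obtained the same conclusion from quasi J\'onsson operations over $k$-neoliberal structures with finite duality. All three results concern local consistency, and the last two exclude underlying structures as simple as $(\mathbb Q;<)$.

We treat the identities behind the other algorithm.

\begin{definition}
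\label{def:edge}
Let $k\ge2$. A $(k+1)$-ary operation $e$ is a \emph{quasi $k$-edge operation} if, for all $x,y$, each of the following $k$ values equals $e(x,\dots,x)$:
\begin{gather*}
e(y,y,x,x,x,\dots,x),\qquad e(y,x,y,x,x,\dots,x),\\
e(x,x,x,y,x,\dots,x),\quad e(x,x,x,x,y,\dots,x),\quad\dots,\quad e(x,x,x,x,\dots,x,y).
\end{gather*}
A \emph{quasi edge operation} is a quasi $k$-edge operation for some $k$.
\end{definition}

For $k=2$ only the first line is present, and we get a quasi Mal'tsev operation up to the order of the arguments. A quasi near-unanimity operation becomes a quasi edge operation when a dummy first argument is added.

\subsection{The Main Result}

A homogeneous structure $\sA$ is \emph{Ramsey} if the following holds for all finite substructures $\mathbb S,\mathbb T$: for every colouring of the embeddings of $\mathbb S$ into $\sA$ by finitely many colours, there is a copy of $\mathbb T$ in $\sA$ such that all embeddings of $\mathbb S$ into this copy have the same colour.

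Reducts of such structures are the usual setting for complexity classifications within Conjecture~\ref{conj:BP}. They include all finite structures and all reducts of $(\mathbb Q;<)$, of the homogeneous graphs, of the random partial order and of the homogeneous $C$-relations; see~\cite{BPT13,Bodirsky21}.

\begin{theorem}
\label{thm:main}
Let $\sA$ be a homogeneous Ramsey structure with a finite relational signature, and let $\sB$ be a finite-signature first-order reduct of $\sA$. If $\sB$ has a quasi edge polymorphism, then $\csp(\sB)$ is in P.
\end{theorem}

The structure $\sA$ need not be finitely bounded, and $\sB$ need not be a core or an expansion of $\sA$. The Ramsey property is used in a single step, which produces new solutions from old ones. Over a finitely bounded structure the outcome of this step can be guessed and verified. This gives a result for the whole scope of Conjecture~\ref{conj:BP}.

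\begin{theorem}
\label{thm:conp}
Let $\sB$ be a finite-signature first-order reduct of a finitely bounded homogeneous structure. If $\sB$ has a quasi edge polymorphism, then $\csp(\sB)$ is in $\mathrm{NP}\cap\mathrm{coNP}$. In particular, it is not NP-hard unless $\mathrm{NP}=\mathrm{coNP}$.
\end{theorem}

\subsection{Few Subpowers and J\'onsson Operations}

We say that $\sB$ has \emph{few subpowers} if there is a polynomial $p$ such that, for all $n$, at most $2^{p(n)}$ relations of arity $n$ are primitive-positive definable in the model-complete core of $\sB$. For finite algebras, Berman et al.~\cite{BIMMVW10} proved that this is equivalent to having an edge term, and also to having a cube term.

\begin{definition}
\label{def:Delta}
Let $\Delta$ be a family of non-empty subsets of $\{1,\dots,k\}$. An operation $T$ with arguments indexed by $\Delta$ is a \emph{quasi $\Delta$-operation} if, for all $i\le k$ and all $x,y$,
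\begin{equation}
\label{eq:Delta}
T(z_V:V\in\Delta)=T(x,\dots,x),\qquad\text{where }z_V=y\text{ if }i\in V\text{ and }z_V=x\text{ otherwise.}
\end{equation}
If $\Delta$ consists of all non-empty subsets, then $T$ is a \emph{quasi cube operation}.
\end{definition}

The family $E_k=\{\{1,2\},\{1\},\{2\},\dots,\{k\}\}$ gives the quasi $k$-edge operations. For $k\ge3$, the family of singletons gives the quasi near-unanimity operations.

The next theorem shows that we have reached the natural limit of the method. It also turns Theorem~\ref{thm:main} into a statement in which a counting bound alone implies tractability.

\begin{theorem}
\label{thm:few}
Let $\sB$ be a first-order reduct of a homogeneous structure with a finite relational signature. The following are equivalent.
\begin{enumerate}
\item $\sB$ has a quasi edge polymorphism.
\item $\sB$ has a quasi cube polymorphism.
\item $\sB$ has few subpowers.
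\end{enumerate}
\end{theorem}

A \emph{chain of quasi directed J\'onsson operations} consists of ternary operations $D_1,\dots,D_L$ that satisfy
\[
D_1(x,x,y)\approx D_1(x,x,x),\qquad D_L(x,y,y)\approx D_L(y,y,y),
\]
together with $D_j(x,y,x)\approx D_j(x,x,x)$ for $j\le L$ and $D_j(x,y,y)\approx D_{j+1}(x,x,y)$ for $j<L$. The following is the counterpart of a theorem of Markovi\'c and McKenzie~\cite{MM08}.

\begin{corollary}
\label{cor:jonsson}
Let $\sB$ be as in Theorem~\ref{thm:few}. If $\sB$ has few subpowers and is preserved by a chain of quasi directed J\'onsson operations, then it has a quasi near-unanimity polymorphism.
\end{corollary}

Two questions are not settled here. We do not know whether $\mathrm{NP}\cap\mathrm{coNP}$ can be replaced by P in Theorem~\ref{thm:conp}. We also do not prove that J\'onsson chains alone imply tractability throughout Conjecture~\ref{conj:BP}, so our results do not subsume~\cite{Wrona24,NPW25}. By Corollary~\ref{cor:jonsson} and~\cite{BodD13}, for directed chains it would be enough to prove the counting bound, which Barto~\cite{Barto13,Barto18} established for finite templates.

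\subsection{The Finite Algorithm and Canonical Polymorphisms}

The algorithms of~\cite{BD06,IMMVW10} maintain a small generating set of the solution set. It contains witnesses for small projections and for \emph{forks}, which are the pairs of values at which two solutions with a common prefix can branch. We take this idea from them.

The algorithms themselves do not carry over. They use idempotency and evaluate the edge operation on stored tuples, whereas our operation is not idempotent and comes with no effective description. Moreover, their central subroutine fixes the values on a long prefix. Over an infinite template this creates unboundedly many parameters, over which even a single variable may have exponentially many types.

We never fix a prefix. Instead we represent, for every $j$, the relation formed by all \emph{pairs} of solutions that agree on the first $j$ variables. Every operation preserves this agreement. A new constraint then requires control over only boundedly many entries of each stored tuple, and that much control is provided by the canonisation theorem of Bodirsky, Pinsker and Tsankov~\cite{BPT13,BP21}. For finite Mal'tsev templates, a different way around the same subroutine appears in~\cite{Lagerkvist26}.

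This use of canonical functions differs from the reduction to finite CSPs of Bodirsky and Mottet~\cite{BM18}. That reduction needs the identities to be satisfied by canonical polymorphisms, which can fail for tractable templates~\cite{MNP23,Pinsker22}. In our proof the edge operation need not be canonical, and the algorithm never applies it. It is needed only to prove correctness.

\begin{example}
On $\mathbb Q\times\mathbb Q\times\mathbb Z_2$ take the relations $<$ and $\le$ on each of the first two coordinates. For $\varepsilon\in\mathbb Z_2$ add the relation
\[
L_\varepsilon=\{((a,b,t_1),(a,b',t_2),(a',b,t_3),(a',b',t_4)) : t_1+t_2+t_3+t_4=\varepsilon\}.
\]
This is a reduct of the product of two copies of $(\mathbb Q;<)$ with a rigid two-element structure, which is homogeneous and Ramsey. Let $e(x_1,x_2,x_3,x_4)$ be the median of $x_2,x_3,x_4$ on the first two coordinates and the sum of $x_1,x_2,x_3$ on the third. Then $e$ is a $3$-edge polymorphism.

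The relations $L_\varepsilon$ encode linear equations, so the template does not have bounded width~\cite{FV98}. The order obstructs the reduction of~\cite{BM18} over this product, because the canonical polymorphisms of $(\mathbb Q;<)$ act as projections on the orbits $<$ and $>$. The example only serves to separate the criteria: it can be solved coordinate by coordinate, while Theorem~\ref{thm:main} needs no such decomposition.
\end{example}

\subsection{Organisation of the Present Article}

Section~\ref{sect:prelim} collects notation and the results we quote. Section~\ref{sect:forks} contains the algebraic part. Section~\ref{sect:frames} introduces our representation of solution sets and shows how to update it. Section~\ref{sect:ramsey} makes the update effective. The results stated above are proved in Section~\ref{sect:main}.

\section{Preliminaries}
\label{sect:prelim}

We write $[n]=\{1,\dots,n\}$, and $t[i]$ for the $i$-th entry of a tuple $t$. If $S=(i_1,\dots,i_s)$ is a tuple of coordinates, possibly with repetitions, then $t[S]=(t[i_1],\dots,t[i_s])$ and $\Pi_SR=\{t[S]:t\in R\}$. A set of coordinates is listed in increasing order. Operations act on tuples coordinatewise.

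\subsection{Structures, Orbits and Diagrams}

All structures are at most countable. A structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. It is \emph{finitely bounded} if its signature is finite and the finite structures that embed into it are described by finitely many forbidden substructures. A \emph{first-order reduct} of a structure has the same domain, and its relations are first-order definable in that structure.

From now on $\sA$ is a homogeneous structure with a finite relational signature and domain $A$, and $\sB$ is a first-order reduct of $\sA$. Both are $\omega$-categorical; we count finite structures as such. The word \emph{orbit} always refers to $\Aut(\sA)$. There are finitely many orbits of tuples of each length, and every relation of $\sB$ is a union of orbits.

Fix $m\ge2$ that bounds the arities of $\sA$. The \emph{diagram} of $t\in A^n$ lists the orbit of $t[S]$ for every $S\in[n]^m$. It has size $O(n^m)$ and, by homogeneity, determines the orbit of $t$. Our algorithms store each tuple by its diagram alone. From the diagram of $t$ one can read off the diagram of $t[S]$ for any $S$, and hence the orbit of $t[S]$ when $S$ has bounded length.

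\subsection{Primitive-Positive Definability, Polymorphisms and Cores}

A \emph{primitive-positive (pp) formula} is built from atomic formulas, including equalities and $\bot$, by conjunction and existential quantification. A \emph{polymorphism} of a structure is a homomorphism from one of its finite powers to the structure. The set $\Pol(\sB)$ of polymorphisms contains $\Aut(\sA)$ and is closed under composition and pointwise limits.

\begin{theorem}[\cite{BN06}]
\label{thm:galois}
A relation is pp-definable in an $\omega$-categorical structure if and only if it is preserved by all polymorphisms of that structure.
\end{theorem}

Consequently, for $X\subseteq A^n$ the set
\[
\gen{X}=\{f(x_1,\dots,x_p): f\in\Pol(\sB),\ x_1,\dots,x_p\in X\}
\]
is the least relation that contains $X$ and is pp-definable in $\sB$. It is a union of orbits, it depends only on the orbits of the members of $X$, and $\Pi_S\gen X=\gen{\Pi_SX}$.

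\begin{theorem}[\cite{Bodirsky07}; see also~\cite{Bodirsky21}]
\label{thm:core}
There are an $\omega$-categorical induced substructure $\sC$ of $\sB$ and a homomorphism $h\colon\sB\to\sC$ such that every endomorphism of $\sC$ agrees, on each finite set, with some automorphism of $\sC$. The structure $\sC$ is unique up to isomorphism and is called the \emph{model-complete core} of $\sB$.
\end{theorem}

We fix $\sC$, its domain $C$ and the map $h$. We write $\gen X_{\sC}$ for the relation generated by $X$ under $\Pol(\sC)$. For $R\subseteq A^n$ put $R^\circ=R\cap C^n$.

\begin{observation}
\label{obs:core}
If a pp-formula defines $R$ in $\sB$, then it defines $R^\circ$ in $\sC$. Hence $R\mapsto R^\circ$ commutes with pp-definitions, and $R\neq\emptyset$ implies $R^\circ\ne\emptyset$.
\end{observation}

\begin{proof}
A tuple that satisfies the formula in $\sC$ also satisfies it in $\sB$. If $t\in R$, then $h(t)$ satisfies the formula in $\sC$. If moreover $t\in C^n$, then $h(t)$ is the image of $t$ under an automorphism of $\sC$, so $t$ satisfies the formula in $\sC$ too.
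\end{proof}

\subsection{Canonical Operations}

A homogeneous structure is Ramsey if and only if its automorphism group is extremely amenable~\cite{KPT05}. We use the following consequence, which is the canonisation theorem with constants.

\begin{theorem}[\cite{BPT13}; in this form~\cite{BP21}]
\label{thm:canon}
Suppose that $\sA$ is Ramsey. Let $f\colon A^p\to A$ and $a_1,\dots,a_p\in A^s$. Then there is a pointwise limit $g$ of operations $\alpha f(\beta_1x_1,\dots,\beta_px_p)$, with $\alpha,\beta_1,\dots,\beta_p\in\Aut(\sA)$, such that
\begin{enumerate}
\item $g(a_1,\dots,a_p)=f(a_1,\dots,a_p)$, and
\item for all $r$ and all $x_1,\dots,x_p\in A^r$, the orbit of $g(x_1,\dots,x_p)$ is determined by the orbits of the $p$ concatenated tuples $(a_1,x_1),\dots,(a_p,x_p)$.
\end{enumerate}
\end{theorem}

In particular, if $f$ is a polymorphism of $\sB$, then so is $g$.

\section{Quasi Edge Operations Make Projections and Forks Determine a Relation}
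\label{sect:forks}

The results of this section are modelled on those of~\cite{BIMMVW10} and~\cite{AMM14} for idempotent operations. We give full proofs, because idempotency is available to us only on one finite set at a time.

Let $\Delta$ be a family of non-empty subsets of $[k]$. An operation $T$ is a \emph{$\Delta$-operation on a set $F$} if the left-hand side of~\eqref{eq:Delta} equals $x$ for all $i\in[k]$ and all $x,y\in F$.

A \emph{box} consists of a partition of a finite set of coordinates into blocks $1,\dots,k$, together with two tuples $x_i,y_i$ over $C$ on each block $i$. For $V\subseteq[k]$, its \emph{vertex} $b_V$ is the tuple that equals $y_i$ on the blocks $i\in V$ and $x_i$ on the other blocks. We write $b_i$ for $b_{\{i\}}$.

\begin{lemma}
\label{lem:realised}
The following are equivalent.
\begin{enumerate}
\item $\sB$ has a quasi $\Delta$-polymorphism.
\item For every finite $F\subseteq C$, some polymorphism of $\sC$ is a $\Delta$-operation on $F$.
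\item Every box satisfies $b_\emptyset\in\gen{\{b_V:V\in\Delta\}}_{\sC}$.
\end{enumerate}
If they hold, we say that $\Delta$ is \emph{realised}.
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. Restrict the given polymorphism to $C$ and compose it with $h$. The result is a quasi $\Delta$-polymorphism $T$ of $\sC$. The map $x\mapsto T(x,\dots,x)$ is an endomorphism of $\sC$, so it agrees on $F$ with some $\alpha\in\Aut(\sC)$. Then $\alpha^{-1}T$ is a $\Delta$-operation on $F$.

$(2)\Rightarrow(1)$. Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets with union $C$, and let $T_r\in\Pol(\sC)$ be a $\Delta$-operation on $F_r$. Up to composition with automorphisms of $\sC$, there are only finitely many maps $F_q^\Delta\to C$ for each $q$. By K\H{o}nig's lemma there are $\alpha_r\in\Aut(\sC)$ such that a subsequence of $(\alpha_rT_r)$ converges pointwise to some $T\in\Pol(\sC)$. Since $\alpha_rT_r$ satisfies~\eqref{eq:Delta} on $F_r$, the limit satisfies it on $C$. Composing $T$ with $h$ in every argument gives a quasi $\Delta$-polymorphism of $\sB$.

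$(2)\Rightarrow(3)$. Apply a $\Delta$-operation on the set of entries of the box to the vertices $b_V$, $V\in\Delta$.

$(3)\Rightarrow(2)$. Index the coordinates of every block by $F^2$. At the coordinate $(x,y)$, let $x_i$ have the entry $x$ and let $y_i$ have the entry $y$. A polymorphism $T$ with $T(b_V:V\in\Delta)=b_\emptyset$ is a $\Delta$-operation on $F$.
\end{proof}

The next lemma says that one pair of tuples differing in a single block can replace all but one of the vertices that deviate in that block.

\begin{lemma}
\label{lem:eliminate}
Let $\Delta$ be realised and let $\{\ell\}\in\Delta$. Consider a box and a relation $Q$ on its coordinates that is pp-definable in $\sC$. Suppose that $Q$ contains
\begin{enumerate}
\item the vertex $b_\ell$,
\item the vertex $b_{V\setminus\{\ell\}}$ for every $V\in\Delta$ other than $\{\ell\}$, and
\item two tuples $u,u'$ that agree outside block $\ell$ and that equal $x_\ell$ and $y_\ell$, respectively, on block $\ell$.
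\end{enumerate}
Then $b_\emptyset\in Q$.
\end{lemma}

\begin{proof}
Let $T\in\Pol(\sC)$ be a $\Delta$-operation on the set of all entries of the box and of $u,u'$. Let $z$ be the result of applying $T$ to $y_\ell$ in the argument $\{\ell\}$ and to $x_\ell$ in all other arguments. Replace $y_\ell$ by $z$, and denote the vertices of the new box by $b'_V$. We show that $b'_V\in Q$ for every $V\in\Delta$.

If $\ell\notin V$, then $b'_V=b_V$, which lies in $Q$ by~(2).

If $V=\{\ell\}$, apply $T$ to $b_\ell$ in the argument $\{\ell\}$ and to $b_{W\setminus\{\ell\}}$ in every other argument $W$. On a block $i\ne\ell$, the argument $W$ receives $y_i$ if $i\in W$ and $x_i$ otherwise, so the result is $x_i$. On block $\ell$ the result is $z$. Thus we obtain $b'_V$.

Finally, let $\ell\in V\ne\{\ell\}$. Apply $T$ to $u'$ in the argument $\{\ell\}$, to $u$ in the other arguments $W$ with $\ell\in W$, and to $b_{V\setminus\{\ell\}}$ in the arguments $W$ with $\ell\notin W$. Outside block $\ell$ the tuples $u$ and $u'$ agree, so the identity for $i=\ell$ returns the entries of $b_{V\setminus\{\ell\}}$. On block $\ell$ the result is $z$. Again we obtain $b'_V$.

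Lemma~\ref{lem:realised}(3), applied to the new box, now gives $b_\emptyset=b'_\emptyset\in Q$.
\end{proof}

\begin{proposition}
\label{prop:cube}
Let $k\ge2$. If the family of all non-empty subsets of $[k]$ is realised, then so is $E_k$.
\end{proposition}

\begin{proof}
For $j\in[k]$, let $\Delta_j$ consist of the non-empty subsets of $[j]$ and of the sets $\{i\}$ and $\{1,i\}$ with $j<i\le k$. By assumption $\Delta_k$ is realised.

Suppose that $\Delta_j$ is realised and $j\ge2$. Take any box and let $Q=\gen{\{b_V:V\in\Delta_{j-1}\}}_{\sC}$. We have $\{j\}\in\Delta_{j-1}$, and $V\setminus\{j\}\in\Delta_{j-1}$ for every other $V\in\Delta_j$. Lemma~\ref{lem:eliminate} applies to $\Delta_j$ with $\ell=j$, $u=b_1$ and $u'=b_{\{1,j\}}$. It gives $b_\emptyset\in Q$, so $\Delta_{j-1}$ is realised.

By induction $\Delta_1$ is realised. Take any box and let $Q=\gen{\{b_V:V\in E_k\}}_{\sC}$. Lemma~\ref{lem:eliminate} applies to $\Delta_1$ with $\ell=1$, $u=b_2$ and $u'=b_{\{1,2\}}$. Hence $b_\emptyset\in Q$, and $E_k$ is realised.
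\end{proof}

For an $n$-ary relation $R$ and $i\in[n]$, the set of \emph{forks} of $R$ at $i$ is
\[
\Fork_i(R)=\{(t[i],t'[i]): t,t'\in R\text{ agree on }[i-1]\}.
\]
It is pp-definable from $R$.

\begin{proposition}
\label{prop:forks}
Let $E_k$ be realised, and let $Q'\subseteq Q\subseteq C^n$ be pp-definable in $\sC$. Suppose that $\Pi_SQ\subseteq\Pi_SQ'$ for all $S\in[n]^k$, and that $\Fork_i(Q)\subseteq\Fork_i(Q')$ for all $i\in[n]$. Then $Q'=Q$.
\end{proposition}

\begin{proof}
Fix $c\in Q$. We show that $c[I]\in\Pi_IQ'$ for every non-empty $I\subseteq[n]$. We use induction on $i=\max I$ and, for fixed $i$, on $|I|$. The case $|I|\le k$ holds by assumption, so let $|I|>k$.

By the outer induction, some $t\in Q'$ agrees with $c$ on $[i-1]$. Then $(c[i],t[i])\in\Fork_i(Q)$. Hence there are $u,u'\in Q'$ that agree on $[i-1]$ and satisfy $u[i]=c[i]$ and $u'[i]=t[i]$.

Choose distinct $j_2,\dots,j_k\in I\setminus\{i\}$. By the inner induction there are $f_2,\dots,f_k\in Q'$ such that $f_q$ agrees with $c$ on $I\setminus\{j_q\}$.

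Partition $I$ into blocks. Block $1$ is $\{i\}$, block $q$ is $\{j_q\}$ for $3\le q\le k$, and block $2$ consists of the remaining coordinates, among them $j_2$. On block $q$, let $x_q$ be the restriction of $c$. Let $y_1=t[i]$, and for $q\ge2$ let $y_q$ be the restriction of $f_q$ to block $q$. In this box
\[
b_\emptyset=c[I],\qquad b_1=t[I],\qquad b_q=f_q[I]\quad(2\le q\le k).
\]
Lemma~\ref{lem:eliminate} applies to $\Pi_IQ'$ with $\Delta=E_k$, $\ell=1$ and the tuples $u[I],u'[I]$. It yields $c[I]\in\Pi_IQ'$.
\end{proof}

\section{Frames Generate a Relation and Can Absorb a New Constraint}
\label{sect:frames}

In this section $E_k$ is realised, and $R\subseteq A^n$ is pp-definable in $\sB$. For $0\le j\le n$ put
\[
R^{[j]}=\{(t,t'): t,t'\in R\text{ agree on }[j]\}\subseteq A^{2n}.
\]
Coordinate $i$ of this relation holds $t[i]$, and coordinate $n+i$ holds $t'[i]$. The relation $R^{[j]}$ is pp-definable in $\sB$.

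\begin{definition}
\label{def:frame}
A \emph{frame} for $R$ is a sequence $(W_0,\dots,W_n)$ of finite sets $W_j\subseteq R^{[j]}$ with the following property. For every $j$, every $S\in[2n]^k$ and every $c\in(R^{[j]})^\circ$, there is $w\in W_j$ such that $w[S]$ and $c[S]$ lie in the same orbit.
\end{definition}

Whether a sequence is a frame depends only on the diagrams of the members of the sets $W_j$. Every $R$ has a frame with $|W_j|=O(n^k)$, since one tuple for each $S$ and each orbit of $k$-tuples is enough.

A frame is defined by small projections only. We show that it nevertheless generates the part of each $R^{[j]}$ that lies in the core. Given a frame, put
\[
X_j=\bigcup_{l\ge j}W_l\ \cup\ \{(u,u),\ (u',u'): (u,u')\in W_0\cup\dots\cup W_n\}.
\]
The diagrams of the members of $X_j$ can be read off from those of the frame.

\begin{proposition}
\label{prop:span}
For all $j$ we have $(R^{[j]})^\circ\subseteq\gen{X_j}\subseteq R^{[j]}$.
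\end{proposition}

\begin{proof}
The second inclusion holds because $X_j\subseteq R^{[j]}$ and $R^{[j]}$ is pp-definable. For the first, put $Q=(R^{[j]})^\circ$ and $Q'=\gen{X_j}^\circ$. By Observation~\ref{obs:core}, both are pp-definable in $\sC$, and
\[
\Pi_SQ'=(\Pi_S\gen{X_j})^\circ,\qquad \Fork_q(Q')=\Fork_q(\gen{X_j})^\circ .
\]
The relations $\Pi_S\gen{X_j}$ and $\Fork_q(\gen{X_j})$ are unions of orbits. So, to verify the hypotheses of Proposition~\ref{prop:forks}, it is enough to find witnesses in $X_j$ up to orbits.

For the projections to $k$ coordinates, $W_j$ provides them. Now let $(a,b)\in\Fork_q(Q)$, where $q\in\{i,n+i\}$ and $i\in[n]$.

If $q=n+i$ and $i\le j$, then coordinate $q$ of $Q$ repeats the earlier coordinate $i$. Hence $a=b$. As $a\in\Pi_qQ\subseteq\Pi_qQ'$, we get $(a,a)\in\Fork_q(Q')$.

In the remaining cases, consider two tuples of $Q$ that witness the fork. Take their first halves if $q=i$, and their second halves if $q=n+i$. These are tuples $t,t'\in R^\circ$ that agree on $[i-1]$ and satisfy $(t[i],t'[i])=(a,b)$. Thus $(t,t')\in(R^{[i-1]})^\circ$. Since $k\ge2$, there is $(u,u')\in W_{i-1}$ such that $(u[i],u'[i])$ lies in the orbit of $(a,b)$.
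\begin{itemize}
\item If $q=i$, use the tuples $(u,u)$ and $(u',u')$ of $X_j$.
\item If $q=n+i$ and $i>j$, use $(u,u)$ and $(u,u')$. The latter belongs to $X_j$ because $i-1\ge j$.
\end{itemize}
In both cases the two tuples agree on $[q-1]$ and have the entries $u[i]$ and $u'[i]$ at $q$. Therefore $(a,b)\in\Fork_q(Q')$, and Proposition~\ref{prop:forks} gives $Q'=Q$.
\end{proof}

We now add a constraint. Let $P$ be an $r$-ary relation of $\sB$ or the equality relation, let $Z=(z_1,\dots,z_r)\in[n]^r$, and put
\[
\widetilde R=\{t\in R: t[Z]\in P\}.
\]
For $S\in[2n]^k$, let $S^+$ be the tuple $S$ followed by $z_1,\dots,z_r$ and then by $n+z_1,\dots,n+z_r$. Its length $k+2r$ does not depend on $n$.

\begin{definition}
\label{def:request}
Fix a frame for $R$. A \emph{request} is a triple $(j,S,O)$, where $0\le j\le n$, $S\in[2n]^k$, and $O$ is an orbit of $(k+2r)$-tuples such that
\begin{enumerate}
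\item $O\subseteq\gen{\Pi_{S^+}X_j}$, and
\item for the tuples in $O$, the last $r$ entries form a tuple of $P$, and so do the $r$ entries before them.
\end{enumerate}
An \emph{answer} to the request is a tuple $w\in\widetilde R^{[j]}$ with $w[S^+]\in O$.
\end{definition}

\begin{proposition}
\label{prop:update}
\leavevmode
\begin{enumerate}
\item There are $O(n^{k+1})$ requests, and they can be listed in polynomial time from the diagrams of the frame.
\item For every request $(j,S,O)$ there is $w\in\gen{X_j}$ with $w[S^+]\in O$, and every such $w$ is an answer.
\item Choose any answer to each request, and let $\widetilde W_j$ be the set of answers chosen for the requests with first entry $j$. Then $(\widetilde W_0,\dots,\widetilde W_n)$ is a frame for $\widetilde R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The relation $\gen{\Pi_{S^+}X_j}$ depends only on the set of orbits that meet $\Pi_{S^+}X_j$. This set can be read off from the diagrams. There are finitely many sets of orbits of $(k+2r)$-tuples, so the orbits generated by each of them can be kept in a fixed finite table.

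(2) Such a $w$ exists because $\gen{\Pi_{S^+}X_j}=\Pi_{S^+}\gen{X_j}$. It lies in $R^{[j]}$ by Proposition~\ref{prop:span}. Both of its halves satisfy the new constraint by Definition~\ref{def:request}(2). Hence $w\in\widetilde R^{[j]}$.

(3) Let $c\in(\widetilde R^{[j]})^\circ$ and $S\in[2n]^k$, and let $O$ be the orbit of $c[S^+]$. Proposition~\ref{prop:span} gives $c\in\gen{X_j}$, and both halves of $c$ satisfy the new constraint. So $(j,S,O)$ is a request. For the chosen answer $w$, the tuples $w[S]$ and $c[S]$ lie in the same orbit.
\end{proof}

\section{Over Ramsey Structures, Requests Can Be Answered in Polynomial Time}
\label{sect:ramsey}

The following proposition does not use any identities.

\begin{proposition}
\label{prop:answer}
Suppose that $\sA$ is Ramsey, and fix $s\ge1$. There is a polynomial-time algorithm whose input consists of
\begin{itemize}
\item the diagrams of the members of a finite set $X\subseteq A^N$,
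\item a tuple $U\in[N]^s$, and
\item an orbit $O\subseteq\gen{\Pi_UX}$,
\end{itemize}
and whose output is the diagram of a tuple $w\in\gen X$ with $w[U]\in O$.
\end{proposition}

\begin{proof}
We first fix a finite amount of data that does not depend on the input. Consider a set $\mathcal O$ of orbits of $s$-tuples and an orbit $O\subseteq\gen{\bigcup\mathcal O}$. There are finitely many such pairs. For each of them choose $f\in\Pol(\sB)$, of some arity $p$, and tuples $a_1,\dots,a_p\in\bigcup\mathcal O$ with $f(a_1,\dots,a_p)\in O$. Let $g\in\Pol(\sB)$ be given by Theorem~\ref{thm:canon}.

We store the orbits of $a_1,\dots,a_p$. We also store the table which, for $v_1,\dots,v_p\in A^m$, gives the orbit of $g(v_1,\dots,v_p)$ as a function of the orbits of $(a_1,v_1),\dots,(a_p,v_p)$. This table is finite.

On a given input, the algorithm computes the set $\mathcal O$ of orbits that meet $\Pi_UX$ and looks up the data for $(\mathcal O,O)$. For each $l\in[p]$ it selects $x_l\in X$ such that $x_l[U]$ lies in the orbit of $a_l$.

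Let $x'_l$ be an image of $x_l$ under an automorphism of $\sA$ such that $x'_l[U]=a_l$, and put
\[
w=g(x'_1,\dots,x'_p).
\]
Then $w\in\gen X$ and $w[U]=g(a_1,\dots,a_p)\in O$.

The algorithm does not have to find these automorphisms. For $S\in[N]^m$, the table gives the orbit of $w[S]$ from the orbits of the tuples
\[
(a_l,x'_l[S])=(x'_l[U],x'_l[S]),\qquad l\in[p].
\]
These are the orbits of $(x_l[U],x_l[S])$, which can be read off from the diagram of $x_l$. Doing this for all $N^m$ tuples $S$ produces the diagram of $w$.
\end{proof}

\section{Main Result}
\label{sect:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By assumption $E_k$ is realised for some $k$. Consider an instance with $n\ge1$ variables and $M$ constraints. Let $R_q\subseteq A^n$ be the set of assignments that satisfy the first $q$ constraints. We compute frames for $R_0,\dots,R_M$ in turn.

We begin with $R_0=A^n$. Membership in $R_0^{[j]}$ only requires coordinates $i$ and $n+i$ to be equal for $i\le j$. Go through all $j$, all $S\in[2n]^k$ and all orbits $O$ of $k$-tuples, each with a fixed representative $a$. Try to place the entries of $a$ on the coordinates $S$, and copy them along the required equalities. If a coordinate receives two different values, then no tuple of $R_0^{[j]}$ projects into $O$. Otherwise fill the remaining coordinates with $a[1]$ and add the resulting tuple to $W_j$. Its diagram can be read off from that of $a$. This produces a frame for $R_0$.

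Given a frame for $R_{q-1}$, list the requests for the $q$-th constraint by Proposition~\ref{prop:update}(1). For each request $(j,S,O)$, run the algorithm of Proposition~\ref{prop:answer} on $X_j$, $S^+$ and $O$. Only finitely many values of $s=k+2r$ occur, since $\sB$ has a finite signature. By parts~(2) and~(3) of Proposition~\ref{prop:update}, the outputs form a frame for $R_q$.

Every frame computed in this way consists of $O(n^{k+1})$ diagrams of size $O(n^m)$, with constants that do not depend on $q$. Thus the whole computation takes polynomial time.

We accept if and only if the set $W_0$ of the last frame is non-empty. If it is, then the first half of any of its members is a solution. Conversely, if $R_M\ne\emptyset$, then $(R_M^{[0]})^\circ\neq\emptyset$ by Observation~\ref{obs:core}, and Definition~\ref{def:frame} forces $W_0\ne\emptyset$.
\end{proof}

Note that on a satisfiable instance the algorithm also finds the diagram of a solution.

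\begin{proof}[Proof of Theorem~\ref{thm:conp}]
Now $\sA$ is finitely bounded. Run the same algorithm, but guess the answer to each request $(j,S,O)$ at step $q$. A guess consists of a structure with at most $2n$ elements in the signature of $\sA$ and a $2n$-tuple of its elements. We verify that
\begin{itemize}
\item no forbidden substructure embeds into the guessed structure, so that the guess describes an orbit of $\sA$;
\item both halves of the tuple satisfy the first $q$ constraints, and they agree on $[j]$;
\item the projection of the tuple to $S^+$ lies in $O$.
\end{itemize}
These checks take polynomial time. A computation path is abandoned if one of them fails.

By Proposition~\ref{prop:update}(2), some path is never abandoned. By Proposition~\ref{prop:update}(3), every such path ends with a frame for $R_M$, and so decides the instance correctly. Accepting the completed paths with $W_0\ne\emptyset$ shows that $\csp(\sB)$ is in NP. Accepting those with $W_0=\emptyset$ shows that its complement is in NP.
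\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
The implication $(2)\Rightarrow(1)$ is Proposition~\ref{prop:cube}.

$(1)\Rightarrow(3)$. By Observation~\ref{obs:core}, every $n$-ary relation pp-definable in $\sC$ has the form $R^\circ$ for some $R$ pp-definable in $\sB$. Choose a frame for $R$ with $O(n^{k+1})$ tuples in total. By Proposition~\ref{prop:span}, $R^\circ\times R^\circ=\gen{X_0}^\circ$. Hence $R^\circ$ is determined by the diagrams of the frame, which can be written down with polynomially many bits.

$(3)\Rightarrow(2)$. Let $p$ be a polynomial witnessing few subpowers, and choose $k\ge2$ greater than its degree. Suppose that the family of all non-empty subsets of $[k]$ is not realised. By Lemma~\ref{lem:realised} there is a box, say with $N$ coordinates, such that
\[
b_\emptyset\notin\gen{\{b_V:V\neq\emptyset\}}_{\sC}.
\]
Take $d$ copies of each block, which gives $Nd$ coordinates. For $\bar\jmath=(j_1,\dots,j_k)\in[d]^k$, let $s_{\bar\jmath}$ be the tuple that, for each $i$, equals $x_i$ on copy $j_i$ of block $i$ and $y_i$ on the other copies of that block.

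The projection to the copies $j_1,\dots,j_k$ sends $s_{\bar\jmath}$ to $b_\emptyset$. It sends each of the other $d^k-1$ tuples to some $b_V$ with $V\ne\emptyset$. So none of these $d^k$ tuples is generated by the others, and different subsets of them generate different pp-definable relations. It follows that $d^k\le p(Nd)$ for all $d$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jonsson}]
By Theorem~\ref{thm:few}, $E_k$ is realised for some $k$. After adding a dummy last argument if necessary, we may assume $k\ge3$. We verify Lemma~\ref{lem:realised}(3) for the family of singletons. Take a box and let $Q=\gen{\{b_1,\dots,b_k\}}_{\sC}$.

Restrict the chain $D_1,\dots,D_L$ to $C$ and compose it with $h$. All its members have the same diagonal $x\mapsto D_j(x,x,x)$. After composing them with one automorphism of $\sC$, we may assume that this diagonal fixes every entry of the box.

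Put $z_j=D_j(x_1,x_1,y_1)$ for $j\le L$, and $z_{L+1}=y_1$. Then $z_1=x_1$, and $D_j(x_1,y_1,y_1)=z_{j+1}$ for all $j\le L$. Let $c_j$ be the tuple that equals $z_j$ on block $1$ and $x_i$ on each block $i\ge2$. We have $c_{L+1}=b_1\in Q$.

Suppose that $c_{j+1}\in Q$. Consider the box with the two tuples $z_j,z_{j+1}$ on block $1$, and the two tuples $x_i,D_j(y_i,y_i,x_i)$ on each block $i\geq2$. Its vertices satisfy
\[
b'_\emptyset=c_j,\qquad b'_1=c_{j+1}\in Q,\qquad b'_i=D_j(b_i,b_i,b_1)\in Q\quad(i\ge2).
\]
The tuples $u=D_j(b_2,b_3,b_1)$ and $u'=D_j(b_2,b_1,b_1)$ lie in $Q$. On block $1$ they equal $z_j$ and $z_{j+1}$, respectively. On block $2$ both equal $D_j(y_2,x_2,x_2)$. On each block $i\ge3$ both equal $x_i$; for $u$ and $i=3$ this uses $D_j(x_3,y_3,x_3)=x_3$.

Lemma~\ref{lem:eliminate}, with $\Delta=E_k$ and $\ell=1$, gives $c_j\in Q$. By downward induction, $b_\emptyset=c_1\in Q$.
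\end{proof}

\end{document}
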